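\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{\mathrm{Alt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{rem}{Remark}

\title{Denominators of non-ordinary overconvergent classes\\ for $\SL_3$ and split reductive groups}
\author{Claude}
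\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical eigenclass of small slope has a unique overconvergent lift once $p$ is inverted. We compute the denominator of this lift exactly, for split reductive groups, in the first non-vanishing degree of cohomology. The answer involves only classical data, and is bounded independently of the weight, the slope and the tame level. For $\SL_3$ this gives an integral control theorem on the whole small slope range, with denominators dividing $p^3$. In a $p$-restricted weight $(k_1,k_2,0)$ there are no denominators when the two slopes are at most $k_1-k_2$ and $k_2$. Beyond these bounds denominators do occur, so that the integral isomorphism stated by Williams does not hold in general.
\end{abstract}

\section*{Introduction}
\subsection*{Background}
Control theorems identify the small slope part of overconvergent cohomology with the small slope part of classical cohomology. The first one is due to Stevens \cite{Ste94}, and it was extended to reductive groups by Ash--Stevens \cite{AS08} and Urban \cite{Urb11}. Barrera Salazar and Williams \cite{BW21} obtained the best known range of slopes, with one inequality for each simple root; Emerton had found the same range for Jacquet modules \cite[\S4.4]{Eme06}.

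All of these results invert $p$. They leave open the size of the denominators that an integral class acquires when it is lifted, which matters for computations and for congruences. For ordinary classes there are none, by a theorem of Pollack and Pollack \cite{PP09}. For $\GL_2$ and a non-unit eigenvalue $\alpha$, Greenberg \cite{Gre07} lifts classes with values in a smaller lattice depending on $\alpha$, which gives a bound that grows with the slope. Williams \cite{Wil18} turned this into a general lifting theorem, under the assumption that the cohomology is torsion-free, and applied it to $\SL_3$. His Theorem 5.13 (we refer throughout to the arXiv version) states that specialisation is an isomorphism on \emph{integral} eigenspaces whenever
\begin{equation}\label{small3}
v_p(\alpha_1)<k_1-k_2+1,\qquad v_p(\alpha_2)<k_2+1.
\end{equation}
This statement retains neither the smaller lattice nor the assumption on torsion, and we will see that both surjectivity and injectivity can fail. The version with $p$ inverted is not affected. Our aim is to find the correct integral theorem.

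\begin{nota}\label{intronot}
\begin{itemize}
\item[(i)] Let $L/\Q_p$ be finite, with ring of integers $\OO$. Let $\lambda=(k_1,k_2,0)$ be dominant, and put $\kappa_1=k_1-k_2$ and $\kappa_2=k_2$.
\item[(ii)] Let $\Gamma=\SL_3(\Z)\cap K^pI$. Here $I\subset\GL_3(\Z_p)$ is the Iwahori subgroup, and $K^p\subset\GL_3(\widehat\Z^p)$ is an open subgroup containing the matrices $\mathrm{diag}(1,*,*)$.
\item[(iii)] Let $\D_\lambda$ and $L_\lambda$ be the integral overconvergent and classical coefficient modules of \cite{PP09,Wil18}, and $\rho_\lambda$ the specialisation map.
\item[(iv)] Let $U_1,U_2$ be the Hecke operators of $\mathrm{diag}(1,p,p)$ and $\mathrm{diag}(1,1,p)$. Let $T_{w_0}=[Iw_0I]$ be the operator on classical cohomology attached to the longest element of the Weyl group.
\item[(v)] Let $\m$ be a maximal ideal of the Hecke algebra away from $p$. We call $\m$ \emph{non-trivial} if, at some good prime $\ell$, the Hecke operator of some element of $\SL_3(\Q_\ell)$ is not congruent to its degree modulo $\m$.
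\end{itemize}
\end{nota}

Every cuspidal system of eigenvalues in the cohomology of $\Gamma$ occurs in degree $2$. In this degree we prove:

\begin{mainthm}
Let $\m$ be non-trivial, let $\alpha_1,\alpha_2\in\OO$ satisfy \eqref{small3}, and consider
\[
\rho_\lambda:\h^2(\Gamma,\D_\lambda)_\m^{U_i=\alpha_i}\longrightarrow\h^2(\Gamma,L_\lambda)_\m^{U_i=\alpha_i}.
\]
\begin{itemize}
\item[(i)] This map is injective. Its image consists exactly of the eigenclasses that lie in the image of $T_{w_0}$ on $\h^2(\Gamma,L_\lambda)_\m$. Its cokernel is killed by $\alpha_1\alpha_2$, and also by $p^3$.
\item[(ii)] It is an isomorphism if $\kappa_i<p$ and $v_p(\alpha_i)\le\kappa_i$ for $i=1,2$. For any $p$, it is an isomorphism if each $\alpha_i$ is a unit or satisfies $v_p(\alpha_i)<\lceil\kappa_i/2\rceil$.
\item[(iii)] If the target is non-zero, the map is not surjective in the following cases:
\begin{itemize}
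\item[(a)] $\lambda=0$, and $\alpha_1,\alpha_2$ are not both units;
\item[(b)] one eigenvalue is a unit, and the other has $v_p(\alpha_i)>\kappa_i-\lfloor(\kappa_i+1)/(p+1)\rfloor$.
\end{itemize}
Case (a) occurs for a cuspidal class with $p=7$.
\end{itemize}
\end{mainthm}

For $\kappa_i<p$, the threshold in (iii)(b) is exactly the bound $\kappa_i$ in (ii). Part (i) holds for every split reductive group with connected centre, with $p^{\dim N}$ in place of $p^3$, where $N$ is a maximal unipotent subgroup. It applies to modular symbols and to the first non-vanishing degree of cohomology (Theorems \ref{lifting} and \ref{general}). We also prove versions of (ii) and (iii) for $\GL_n$.

Some restriction on the degree is needed, since in degree $1$ the kernel of $\rho_\lambda$ on an eigenspace can be infinite (Proposition \ref{torsion}). In arbitrary degree, and with no assumption on torsion, we prove a control theorem up to $\prod\alpha_i$ for derived eigenspaces (Proposition \ref{alldegrees}). We do not determine the image of $\rho_\lambda$ on the eigenspaces in $\h^3$.

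\subsection*{Summary of argument}
We construct the lift $\Phi$ of an eigenclass $\phi$ by Greenberg's iteration, one simple root at a time, as Williams does. As in the work of Amice--V\'elu and Vishik \cite{AV75,Vis76}, the eigenvalue equations let us restrict $\Phi$ to any compact open subset of $N(\Z_p)$. The new idea is to study its restriction $\Psi$ to the residue class of the identity.
\begin{itemize}
\item[(i)] The characteristic function of a residue class is a limit of integral polynomials, so $\Phi$ and $\Psi$ have the same norm.
\item[(ii)] The higher moments of $\Psi$ are strictly smaller than its norm. The norm is therefore attained on the classical part $\psi$ of $\Psi$.
\item[(iii)] The class $\psi$ is invariant under the \emph{opposite} Iwahori subgroup, and $\phi$ is obtained from it by $T_{w_0}$.
\end{itemize}
It remains to decide whether $T_{w_0}$ can kill the reduction of $\psi$. For this we use the alternating sum over the Weyl group, familiar from the Steinberg representation, to reduce to $\SL_2(\F_p)$. For $\GL_2$, related arguments with moments and symmetric powers modulo $p$ appear in work of Pollack--Weston on Mazur--Tate elements \cite{PW11} and of Buzzard--Gee on crystalline representations \cite{BG09}.

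\subsection*{Structure}
Section 1 states a general lifting theorem, which is proved in Section 2. Section 3 gives conditions for the absence and the presence of denominators for $\GL_n$. Section 4 transfers these results to cohomology, and Section 5 contains the counterexamples and the proof of the Main Theorem.

\section{Setup}
Let $\varpi$ be a uniformiser of $\OO$ and $\F$ its residue field. We normalise $v_p(p)=1$ and $|p|=1/p$.

\begin{nota}
\begin{itemize}
\item[(i)] Let $G/\Z_p$ be a split connected reductive group whose centre is a torus. Let $B=TN$ and $B^-$ be opposite Borel subgroups, with simple roots $\beta_1,\dots,\beta_d$. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$, and we take representatives in $G(\Z_p)$.
\item[(ii)] Let $I,I^-\subset G(\Z_p)$ be the preimages of $B(\F_p),B^-(\F_p)$. Put $N_0=N(\Z_p)$ and $N_1=\ker(N_0\to N(\F_p))$.
\item[(iii)] Choose $\pi_i\in T(\Q_p)$ with $\beta_j(\pi_i)=p^{-\delta_{ij}}$, and put $\pi=\pi_1\cdots\pi_d$. Let $T^+$ be the monoid generated by the $\pi_i$, and $\Sigma$ the monoid generated by $I$ and $T^+$. For $t\in T^+$ put $N^t=t^{-1}N_0t$, so that $ItI=\bigsqcup_{n\in N^t\backslash N_0}Itn$.
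\item[(iv)] Let $\lambda$ be a dominant character of $T$, and put $\kappa_i=\langle\lambda,\beta_i^\vee\rangle$.
\end{itemize}
\end{nota}

Let $\A_\lambda$ be the $p$-adic completion of $\OO[N]$, the polynomial ring in the root coordinates $x_\beta$. Extend each $f\in\A_\lambda$ by the rule $f(bn)=\lambda(b)f(n)$ for $b\in B^-$. There is a left action $*$ of $\Sigma$ on $\A_\lambda$, in which $I$ acts by right translation and $(t*f)(n)=f(t^{-1}nt)$ for $t\in T^+$. We say that $f$ has \emph{degree} $m=(m_1,\dots,m_d)$ if $\pi_i*f=p^{m_i}f$ for all $i$. This makes $\OO[N]$ a graded ring with pieces of finite rank.

Let $P_\lambda\subset\OO[N]$ consist of the functions that extend regularly to $G$. It is a $G(\Z_p)$-stable lattice in the irreducible representation of highest weight $\lambda$. On it we have $t*f=\lambda(t)^{-1}tf$, and its part of degree $m$ is the weight space for $\lambda-\sum m_i\beta_i$. Put
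\[
\D_\lambda=\Hom_\OO(\A_\lambda,\OO),\qquad L_\lambda=\Hom_\OO(P_\lambda,\OO).
\]
Specialisation is restriction to $P_\lambda$. For $\GL_3$ these are the modules $\D_\lambda(\OO_L)$ and $L_\lambda(\OO_L)$ of \cite{Wil18}.

Let $\theta_i$ be the derivation of $\OO[N]$ given by left translation along the root group of $\beta_i$. It lowers $m_i$ by one and fixes the other $m_j$. We use the first step of the BGG resolution (see \cite[\S3.2]{Urb11}): the map $\theta_i^{\kappa_i+1}:\A_\lambda\to\A_{\lambda-(\kappa_i+1)\beta_i}$ is $I$-equivariant, and
\begin{equation}\label{bgg}
P_\lambda=\bigcap_i\ker\theta_i^{\kappa_i+1}.
\end{equation}

Now let $\Pi$ be any left $\OO[G(\Q_p)]$-module that is $\varpi$-torsion-free and $\varpi$-adically complete. We think of $\Hom_I(\A_\lambda,\Pi)$ and $\Hom_I(P_\lambda,\Pi)$ as spaces of overconvergent and classical classes; Section \ref{cohomology} justifies this. Give $\Pi[1/p]$ the norm with unit ball $\Pi$. For $E=\A_\lambda$ or $P_\lambda$, write $\|\cdot\|$ for the norm on $\Hom_\OO(E,\Pi)[1/p]$ with unit ball $\Hom_\OO(E,\Pi)$. The formula
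\[
(\xi|\sigma)(f)=\sigma^{-1}\xi(\sigma*f)
\]
defines a right action of $\Sigma$ by operators of norm at most $1$. When $E=P_\lambda$, the group $G(\Z_p)$ acts in the same way.

On $I$-invariants we get commuting operators $\xi|U_t=\sum_{n\in N^t\backslash N_0}\xi|tn$, with $U_tU_{t'}=U_{tt'}$, and we put $U_i=U_{\pi_i}$. On $\Hom_I(P_\lambda,\Pi)$ we also have $T_w=[IwI]$ for $w\in W$. These satisfy $T_{s_i}^2=(p-1)T_{s_i}+p$, and $T_{w_0}$ is a product of $\dim N$ operators $T_{s_i}$. Hence $T_{w_0}$ is invertible over $L$, and $p^{\dim N}T_{w_0}^{-1}$ is integral.

\begin{thm}\label{lifting}
Let $\alpha_1,\dots,\alpha_d\in\OO$ satisfy $v_p(\alpha_i)<\kappa_i+1$. Let $\phi\in\Hom_I(P_\lambda,\Pi)[1/p]$ satisfy $\phi|U_i=\alpha_i\phi$ for all $i$. Then $\phi$ has a unique extension $\Phi\in\Hom_I(\A_\lambda,\Pi)[1/p]$ with the same eigenvalues, and
\[
\|\Phi\|=\big\|\phi|T_{w_0}^{-1}\big\|.
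\]
Moreover,
\[
\|\phi\|\le\|\Phi\|\le\min\big(p^{\dim N},\ |\alpha_1\cdots\alpha_d|^{-1}\big)\cdot\|\phi\|.
\]
\end{thm}

\begin{rem}
Existence and uniqueness are a form of the known control theorem, and we include their proof for completeness. The new assertions are those about norms.
\end{rem}

\section{Proof of Theorem \ref{lifting}}
Let $\alpha:T^+\to\OO$ be the multiplicative map with $\alpha(\pi_i)=\alpha_i$.

\subsection{Construction of the lift}
For $0\le i\le d$ put $\A^{(i)}=\bigcap_{j>i}\ker\theta_j^{\kappa_j+1}\subset\A_\lambda$. These are $\Sigma$-stable, with $\A^{(0)}=P_\lambda$ and $\A^{(d)}=\A_\lambda$. Each is the completion of a graded saturated submodule of $\OO[N]$, so it is an $\OO$-linear direct summand of the next. A homogeneous element of $\A^{(i)}$ with $m_i\le\kappa_i$ lies in $\A^{(i-1)}$. Therefore
\begin{equation}\label{contract}
\pi_i*\A^{(i)}\subset\A^{(i-1)}+p^{\kappa_i+1}\A^{(i)}.
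\end{equation}

It suffices to show that an eigenvector $\xi\in\Hom_I(\A^{(i-1)},\Pi)[1/p]$ extends uniquely to an eigenvector on $\A^{(i)}$. Let $\mathcal K$ be the Banach space of maps in $\Hom_\OO(\A^{(i)},\Pi)[1/p]$ that vanish on $\A^{(i-1)}$, and put $\delta=|p^{\kappa_i+1}/\alpha_i|<1$. By \eqref{contract}, if $\sigma\in I\pi_i^aI$ then $\alpha_i^{-a}\sigma$ has norm at most $\delta^a$ on $\mathcal K$.

Fix representatives $\sigma_j$ for $I\backslash I\pi_iI$ and put $u=\alpha_i^{-1}\sum\sigma_j$. Let $\tilde\xi$ be any bounded linear extension of $\xi$. As $\tilde\xi|u-\tilde\xi\in\mathcal K$, the sequence $\tilde\xi|u^a$ converges to an extension $\Xi$ of $\xi$ that is fixed by $u$.

The element $\alpha_i^au^a$ is the sum of a set of representatives $\sigma$ for $I\backslash I\pi_i^aI$. Given $\gamma\in I$, write $\sigma\gamma=\gamma_\sigma\sigma'$, where $\gamma_\sigma\in I$ and $\sigma\mapsto\sigma'$ permutes the representatives. Then
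\[
\tilde\xi|u^a\gamma-\tilde\xi|u^a=\alpha_i^{-a}\sum_\sigma(\tilde\xi|\gamma_\sigma-\tilde\xi)|\sigma'
\]
has norm at most $\delta^a\|\tilde\xi\|$. So $\Xi$ is $I$-invariant, and $\Xi|U_i=\alpha_i\Xi$. Since $u$ has no non-zero fixed vector in $\mathcal K$, the extension is unique. For the same reason $\Xi|(U_j-\alpha_j)=0$ for every $j$.

\subsection{Restriction to a residue class}
For a compact open set $S\subset N_0$, choose $t\in T^+$ with $N^tS=S$, and define
\[
\Phi_S=\alpha(t)^{-1}\sum_{n\in N^t\backslash S}\Phi|tn.
\]
Replacing $t$ by $tt'$ does not change this, because $\Phi|U_{t'}=\alpha(t')\Phi$. It is additive in $S$, and for $n\in N_0$ and $t\in T^+$ we have
\begin{equation}\label{rules}
\Phi_{N_0}=\Phi,\qquad\Phi_{Sn}=\Phi_S|n,\qquad\Phi_{t^{-1}St}=\alpha(t)^{-1}\Phi_S|t.
\end{equation}

\begin{defn}
Let $\Psi=\Phi_{N_1}$, and let $\psi$ be the restriction of $\Psi$ to $P_\lambda$.
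\end{defn}

Note that $(tn*f)(x)=f(t^{-1}xtn)$ for $t\in T^+$ and $n\in N_0$. Thus $tn$ acts on $\A_\lambda$ by a ring endomorphism.

\begin{lem}\label{samenorm}
We have $\|\Phi\|=\|\Psi\|$.
\end{lem}
\begin{proof}
Since $\Phi=\sum_{n\in N_1\backslash N_0}\Psi|n$, we have $\|\Phi\|\le\|\Psi\|$. Conversely, let $\epsilon=\prod_\beta(1-x_\beta^{p-1})$. For $n\in N_0$, the polynomial $\pi n*\epsilon$ is congruent modulo $p$ to $1$ if $n\in N_1$, and to $0$ otherwise. So for $f\in\A_\lambda$,
\[
\Phi(f\epsilon^{p^a})=\alpha(\pi)^{-1}\sum_{n\in N^\pi\backslash N_0}(\pi n)^{-1}\Phi\big((\pi n*f)(\pi n*\epsilon)^{p^a}\big)
\]
tends to $\Psi(f)$ as $a\to\infty$. The left side has norm at most $\|\Phi\|$.
\end{proof}

Let $\mathfrak a_i\subset\OO[N]$ be the ideal spanned by the homogeneous elements with $m_i\ge1$.

\begin{lem}\label{decay}
If $f\in\mathfrak a_i^{\,a}$, then $|\Psi(f)|\le|p^a/\alpha_i|\cdot\|\Psi\|$.
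\end{lem}
\begin{proof}
Decompose $N_1$ into cosets of $\pi_i^{-1}N_1\pi_i$. By \eqref{rules} we get $\Psi=\alpha_i^{-1}\sum_n\Psi|\pi_in$, where every $n$ lies in $N_1$. Such an $n$ acts trivially on $\OO[N]/p$. Hence $\pi_in$ maps $\mathfrak a_i$ into $p\OO[N]$, and $\mathfrak a_i^{\,a}$ into $p^a\OO[N]$.
\end{proof}

\begin{lem}\label{jets}
We have $\OO[N]=P_\lambda+\sum_i\mathfrak a_i^{\kappa_i+1}$.
\end{lem}
\begin{proof}
By \eqref{bgg} the statement depends only on $N$ and the $\kappa_i$. So we may work with the simply connected group having the same root system, with fundamental weights $\omega_i$. Again by \eqref{bgg}, $\OO[N]$ is the union of the $P_\mu$ over dominant $\mu$.

Multiplication $P_\mu\otimes P_{\mu'}\to P_{\mu+\mu'}$ is surjective. Over a field this is a theorem of Ramanan and Ramanathan \cite{RR85} (see also \cite[II.14.20]{Jan03}), and it follows over $\OO$ by Kempf vanishing and Nakayama's lemma. So the $P_{\omega_i}$ generate the ring $\OO[N]$. A homogeneous element of $P_{\omega_i}$ with $m_i=0$ is killed by every $\theta_j$, hence is constant. Thus the modules $P_{\omega_i}\cap\mathfrak a_i$ already generate.

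Consider a monomial with $a_i$ factors from $P_{\omega_i}\cap\mathfrak a_i$ for each $i$. If $a_i>\kappa_i$ for some $i$, it lies in $\mathfrak a_i^{\kappa_i+1}$. Otherwise it lies in $P_\lambda$, since $1\in P_{\omega_i}$ for all $i$.
\end{proof}

\begin{lem}\label{opposite}
The map $\psi$ is $I^-$-invariant, and $\phi=(\psi|w_0^{-1})|T_{w_0}$.
\end{lem}
\begin{proof}
By definition,
\begin{equation}\label{psi}
\psi=\alpha(\pi)^{-1}\sum_{n\in N^\pi\backslash N_1}\phi|\pi n.
\end{equation}
On $P_\lambda[1/p]$, the operator $\pi*$ is a scalar multiple of the algebraic action of $\pi$. So $\phi|\pi$ is invariant under $I^-\cap\pi^{-1}I\pi=B^-(\Z_p)N^\pi$. As $I^-=B^-(\Z_p)N_1$, the sum in \eqref{psi} is the trace from this subgroup to $I^-$. This proves the first claim, and shows that $\psi|w_0^{-1}$ is $I$-invariant. The second follows from $Iw_0I=\bigsqcup_{n\in N_1\backslash N_0}Iw_0n$ and $\phi=\sum_{n\in N_1\backslash N_0}\psi|n$.
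\end{proof}

\begin{proof}[End of the proof of Theorem \ref{lifting}]
Lemmas \ref{decay} and \ref{jets}, and the density of $\OO[N]$ in $\A_\lambda$, give
\[
\|\Psi\|\le\max\Big(\|\psi\|,\ \max_i|p^{\kappa_i+1}/\alpha_i|\cdot\|\Psi\|\Big).
\]
Each $|p^{\kappa_i+1}/\alpha_i|$ is less than $1$, so $\|\Psi\|=\|\psi\|$. With Lemmas \ref{samenorm} and \ref{opposite} we obtain
\begin{equation}\label{norms}
\|\Phi\|=\|\psi\|=\|\phi|T_{w_0}^{-1}\|.
\end{equation}
The two upper bounds follow from the integrality of $p^{\dim N}T_{w_0}^{-1}$ and from \eqref{psi}. The lower bound holds because $\Phi$ extends $\phi$.
\end{proof}

\section{Application to $\GL_n$}
Now take $G=\GL_n$ and $d=n-1$, and keep the hypotheses of Theorem \ref{lifting}. We ask when $\|\Phi\|=\|\phi\|$. Write $\mathrm{Sym}^\kappa$ for the polynomials of degree at most $\kappa$ in a variable $z$, with the usual action of $\SL_2$.

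\begin{defn}
Let $b_p(\kappa)$ be the largest integer $b\le\kappa$ such that $z^b,z^{b+1},\dots,z^\kappa$ generate $\mathrm{Sym}^\kappa$ over $\F_p$ as a representation of $\SL_2(\F_p)$.
\end{defn}

The Weyl element sends $z^a$ to $\pm z^{\kappa-a}$, so $b_p(\kappa)\ge\lceil\kappa/2\rceil$. If $\kappa<p$ the representation is irreducible, so $b_p(\kappa)=\kappa$.

\begin{thm}\label{gln}
Suppose that $\phi\ne0$.
\begin{itemize}
\item[(i)] If each $\alpha_i$ is a unit or satisfies $v_p(\alpha_i)<b_p(\kappa_i)$, then $\|\Phi\|=\|\phi\|$.
\item[(ii)] If $n=3$ and $v_p(\alpha_i)\le\kappa_i<p$ for $i=1,2$, then $\|\Phi\|=\|\phi\|$.
\item[(iii)] If $\lambda=0$, then $\|\Phi\|\ge|\alpha_i|^{-1}\|\phi\|$ for every $i$.
\item[(iv)] If $v_p(\alpha_i)>\kappa_i-\lfloor(\kappa_i+1)/(p+1)\rfloor$ for one index $i$, and the other $\alpha_j$ are units, then $\|\Phi\|>\|\phi\|$.
\end{itemize}
\end{thm}

Throughout the proof we scale so that $\|\Phi\|=1$, and a bar denotes reduction modulo $\varpi$. By \eqref{norms} we have $\bar\psi\ne0$, and the question is whether $\bar\phi=0$. The \emph{support} of a linear map on a graded module is the set of degrees on which it is non-zero. No root of $\GL_n$ involves a simple root twice, so an element of degree $m$ lies in $\mathfrak a_i^{m_i}$. By Lemma \ref{decay},
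\begin{equation}\label{support}
m_i\le v_p(\alpha_i)\quad\text{for all $i$ and all $m$ in the support of }\bar\psi.
\end{equation}

\subsection{Alternating sums}
For $J\subset\{1,\dots,d\}$, let $M_J$ be the standard Levi subgroup with simple roots $\beta_j$ for $j\in J$. Let $W_J$ be its Weyl group and $R_J\subset N$ the corresponding unipotent radical. Let $G_j\cong\SL_2$ be the derived group of $M_{\{j\}}$. We represent $s_j$ in $G_j(\Z_p)$, and elements of $W_J$ by products of these representatives with $j\in J$.

For $c=(c_i)_{i\notin J}$, let $P_{J,c}\subset P_\lambda$ be the sum of the pieces with $m_i=c_i$ for all $i\notin J$. It is stable under $M_J(\Z_p)$. For a $T(\Z_p)$-invariant map $\xi$ on $P_\lambda$ or on $P_{J,c}$, put
\[
\Alt_J\,\xi=\sum_{w\in W_J}\mathrm{sgn}(w)\,\xi|w.
\]
Finally, let $\phi_J$ be the restriction to $P_\lambda$ of $\Phi_S$, for the group $S=N_1(N_0\cap M_J)$. If $J$ is the set of all indices, then $\phi_J=\phi$.

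\begin{lem}\label{alt}
We have $\Alt_J\,\phi_J=\Alt_J\,\psi$.
\end{lem}
\begin{proof}
Work in the Hecke algebra of $M_J(\Z_p)$ with respect to $I\cap M_J$. As in Lemma \ref{opposite}, $\phi_J=(\psi|w_J^{-1})|T_{w_J}$, where $w_J$ is the longest element of $W_J$. If $\xi$ is $(I\cap M_J)$-invariant and $j\in J$, then $\xi|(1+T_{s_j})$ is invariant under $s_j$, so it is killed by $\Alt_J$. Hence
\[
\Alt_J\,\phi_J=\mathrm{sgn}(w_J)\,\Alt_J(\psi|w_J^{-1})=\Alt_J\,\psi.\qedhere
\]
\end{proof}

In the next two lemmas we assume that $c_i\le\kappa_i$ for all $i\notin J$, and $\xi:P_{J,c}\to\bar\Pi$ is an $\OO$-linear map.

\begin{lem}\label{rankone}
Suppose that no two elements of $J$ are consecutive, and let $j\in J$. If $\xi$ is invariant under $s_j$ and $I^-\cap G_j$, and $m_j<b_p(\kappa_j)$ on its support, then $\xi=0$.
\end{lem}
\begin{proof}
Restricting functions to $M_JR_J$ gives an $M_J$-equivariant injection
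\[
P_{J,c}\longrightarrow\Big(\bigotimes_{l\in J}\mathrm{Sym}^{\kappa_l}\Big)\otimes\OO[R_J]_c,
\]
where $M_J$ acts on $R_J$ by conjugation and the subscript selects the degrees with $m_i=c_i$ for $i\notin J$. It is surjective by \eqref{bgg}. Indeed, for $l\in J$ the operator $\theta_l^{\kappa_l+1}$ acts on the first factor and kills it, and for $i\notin J$ the operator $\theta_i^{\kappa_i+1}$ vanishes because $c_i\le\kappa_i$.

So $P_{J,c}=\mathrm{Sym}^{\kappa_j}\otimes E$ as a $G_j$-module, and $m_j\ge a$ on $z^a\otimes E$. The kernel of $\xi$ contains $z^a\otimes E$ for $a\ge b_p(\kappa_j)$. It is stable under $G_j(\Z_p)$, which is generated by $s_j$ and $I^-\cap G_j$. By the definition of $b_p$, the kernel is everything.
\end{proof}

\begin{lem}\label{key}
Let $J$ be arbitrary. Suppose that $\xi$ is invariant under $I^-\cap M_J$, that $\Alt_J\,\xi=0$, and that $m_j<b_p(\kappa_j)$ on its support for all $j\in J$. Then $\xi=0$.
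\end{lem}
\begin{proof}
We use induction on $|J|$. The case $J=\emptyset$ is trivial.

Suppose first that no two elements of $J$ are consecutive. Pick $j\in J$ and put $J'=J\setminus\{j\}$. The group $W_{J'}$ commutes with $G_j$ and preserves $m_j$, and the equation $\Alt_J\,\xi=0$ says that $\Alt_{J'}\,\xi$ is $s_j$-invariant. By Lemma \ref{rankone}, $\Alt_{J'}\,\xi=0$. Now apply the inductive hypothesis for $J'$, once for each value of $m_j$ below $b_p(\kappa_j)$.

Otherwise $M_J$ has a block $\GL_q$ with $q\ge3$. Relabel its coordinates as $1,\dots,q$ and its simple roots as $1,\dots,q-1$. On this block, the weight of degree $m$ in $P_{J,c}$ is $\lambda'-\sum_{j=1}^{q-1}m_j\beta_j$, where $\lambda'$ depends only on $\lambda$ and $c$. The numbers $\kappa_j'=\lambda_j'-\lambda_{j+1}'$ satisfy $\kappa_j'\ge\kappa_j$.

Assume that $\xi\ne0$. Let $e$ be the least value of $m_j$, for $1\le j<q$ and $m$ in the support, and suppose that it is attained for $j=i$. Put $J'=J\setminus\{i\}$. We claim that if a weight $\mu$ has $m_i=e$, and $w\in W_J\setminus W_{J'}$, then the degree $m'$ of $w\mu$ is not in the support. Granting this, $\Alt_{J'}\,\xi=\Alt_J\,\xi=0$ on the part where $m_i=e$. By induction $\xi$ vanishes there, which contradicts the choice of $e$.

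Suppose that the claim fails, so that $e\le m_j'<\kappa_j'$ for $1\le j<q$. The set $X=w\{1,\dots,i\}$ differs from $\{1,\dots,i\}$. Put $d_j=\min(i,j)-|X\cap\{1,\dots,j\}|\ge0$. Then
\begin{equation}\label{deficit}
e=\sum_{l\le i}\lambda_l'-\sum_{l\in X}(w\mu)_l
=\sum_{j=1}^{q-1}\Big(\kappa_j'd_j+m_j'\big(1_X(j)-1_X(j+1)\big)\Big).
\end{equation}
Call $j$ an \emph{entry} if $j\notin X$ and $j+1\in X$, and an \emph{exit} if $j\in X$ and $j+1\notin X$. At an entry $d_j\ge1$, so the $j$th term is positive. Thus all terms are non-negative, and there is at least one entry.

If there is an exit, its term is at least $e$. If there is none, then $X$ is a final segment, there is exactly one entry, and $d_j\ge1$ for all $j$. Since $q\ge3$, there is then an index $j$ other than the entry, and its term is at least $\kappa_j'>e$. In both cases the right side of \eqref{deficit} exceeds $e$, which is absurd.
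\end{proof}

\subsection{Lifts without denominators}
\begin{proof}[Proof of Theorem \ref{gln}(i)]
Suppose that $\bar\phi=0$. Let $J$ be the set of $j$ for which $\alpha_j$ is not a unit, and put $t=\prod_{i\notin J}\pi_i$. Then $N^t\subset N_1(N_0\cap M_J)$, and $\alpha(t)$ is a unit. Computing $\phi_J$ with this $t$ shows that $\bar\phi_J=0$, so $\Alt_J\,\bar\psi=0$ by Lemma \ref{alt}. By \eqref{support}, $\bar\psi$ vanishes in all degrees outside $P_{J,0}$, and on $P_{J,0}$ it satisfies the hypotheses of Lemma \ref{key}. So $\bar\psi=0$, a contradiction.
\end{proof}

For $n=3$ we write $x,y,z$ for the $(1,2)$, $(1,3)$ and $(2,3)$ coordinates on $N$. Thus $\pi_1*f=f(px,py,z)$ and $\pi_2*f=f(x,py,pz)$.

\begin{proof}[Proof of Theorem \ref{gln}(ii)]
Suppose that $\bar\phi=0$, so that $\Alt_{\{1,2\}}\bar\psi=0$. By \eqref{support}, $m_i\le\kappa_i$ on the support of $\bar\psi$.

We have $\phi_{\{1\}}=\alpha_2^{-1}\phi|\pi_2$, which reduces to zero where $m_2=\kappa_2$. By Lemma \ref{alt}, $\bar\psi$ is $s_1$-invariant on the part where $m_2=\kappa_2$. Symmetrically, it is $s_2$-invariant where $m_1=\kappa_1$. Now $s_1$ sends the degree $(m_1,m_2)$ to $(\kappa_1+m_2-m_1,m_2)$, and similarly for $s_2$. Therefore
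\begin{equation}\label{edges}
\bar\psi=0\text{ in degrees }(m_1,\kappa_2)\text{ with }m_1<\kappa_2,\text{ and }(\kappa_1,m_2)\text{ with }m_2<\kappa_1.
\end{equation}
Let $e$ be the least value of $\min(m_1,m_2)$ on the support.

\emph{Case 1: $e$, $\kappa_1$ and $\kappa_2$ are not all equal.} Up to symmetry, we may assume that the support contains a degree with $m_2=e$, and that $e<\kappa_1$. (If such a degree exists and $e=\kappa_1$, then it is $(e,e)$ and $e<\kappa_2$, so we can exchange the indices.)

We claim that $\bar\psi$ is $s_1$-invariant where $m_2=e$. This is already known if $e=\kappa_2$, so let $e<\kappa_2$. After a central shift, the weight of degree $m$ is $(\kappa_1-m_1,\,m_1-m_2,\,m_2-\kappa_2)$. Any weight $\mu'$ in the support therefore has $0\le\mu_1'\le\kappa_1-e$ and $\mu_3'\le0$. Suppose that such a $\mu'$ equals $w\mu$, where $\mu$ has $m_2=e$ and $w\notin\{1,s_1\}$. The negative entry $\mu_3=e-\kappa_2$ must move to the second place, so $\mu_1'+\mu_3'=\kappa_1-e$. This forces $\mu'$ to have degree $(e,\kappa_2)$, contrary to \eqref{edges}. So only $w=1$ and $w=s_1$ contribute to $\Alt_{\{1,2\}}\bar\psi$ where $m_2=e$, and the claim follows.

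By \eqref{edges}, we have $m_1<\kappa_1=b_p(\kappa_1)$ on the part of the support where $m_2=e$. Lemma \ref{rankone} shows that this part is empty, a contradiction.

\emph{Case 2: $e=\kappa_1=\kappa_2$.} The support is the single degree $(e,e)$, which is fixed by $W$. So $\bar\psi$ is invariant under $s_1$ and $s_2$ on all of $P_\lambda$, and hence under $G(\Z_p)$. Let $S\subset N_0$ be the subgroup defined by $z\equiv0\pmod p$. Then $\pi_1^{-1}S\pi_1=N_1$, and for $f\in P_\lambda$ of degree $(e,e)$ the rules \eqref{rules} give
\[
\psi(f)=\frac{p^e}{\alpha_1}\,\pi_1^{-1}\sum_{n\in N_1\backslash S}(\psi|n)(f).
\]
The scalar is integral, and the sum reduces to $p^2\bar\psi(f)=0$. So $\bar\psi=0$, a contradiction.
\end{proof}

\subsection{Lifts with denominators}
\begin{proof}[Proof of Theorem \ref{gln}(iii) and (iv)]
For $\GL_n$ the group $N^{\pi_i}$ contains $N_1$. So $\alpha_i^{-1}\phi|\pi_i$ is a sum of translates of $\psi$, and
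\begin{equation}\label{low}
|\phi(f)|\le|\alpha_ip^{-m_i}|\quad\text{for }f\in P_\lambda\text{ of degree }m.
\end{equation}
If $\lambda=0$ then $P_\lambda=\OO$, and (iii) follows.

For (iv), put $\kappa=\kappa_i$ and $a=\kappa+1-\lceil v_p(\alpha_i)\rceil\ge0$. The hypothesis says that $(p+1)a\le\kappa+1$. View $Q=P_{\{i\},0}=\mathrm{Sym}^\kappa$ as the sections of the line bundle of degree $\kappa$ on $\mathbb P^1$. By \eqref{low}, $\bar\phi$ kills the sections that vanish to order at least $a$ at $\infty$.

Since $T_{w_0}(1+T_{s_i})=pT_{w_0s_i}(1+T_{s_i})$, Lemma \ref{opposite} gives $\sum_g\bar\phi|g=0$, where $g$ runs over $(I\cap G_i)\backslash G_i(\Z_p)$. On $Q$, the $p+1$ terms of this sum depend only on the first $a$ Taylor coefficients at the $p+1$ respective points of $\mathbb P^1(\F_p)$. As $(p+1)a\le\kappa+1$, these coefficients can be prescribed independently. So each term vanishes, and $\bar\phi=0$ on $Q$.

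Finally let $t=\prod_{j\ne i}\pi_j$. Then $t*P_\lambda\subset Q+pP_\lambda$, and $\phi=\alpha(t)^{-1}\phi|U_t$ with $\alpha(t)$ a unit. Hence $\bar\phi=0$.
\end{proof}

\section{Overconvergent cohomology}\label{cohomology}
Let $\mathbf G/\Q$ be a connected reductive group that is isomorphic to $G$ over $\Q_p$, and fix a tame level $K^p$. For an open subgroup $K_p\subset I$ and a right $K_p$-module $M$, put
\[
\mathcal C(K_p,M)=\{F:\mathbf G(\mathbf A_f)\to M\ :\ F(gk)=F(g)|k_p\text{ for }k\in K^pK_p\}.
\]
Write $\h^r(K_p,M)$ for the cohomology of $\mathbf G(\Q)^+=\mathbf G(\Q)\cap\mathbf G(\mathbb R)^\circ$ with coefficients in this module. By Shapiro's lemma it is a finite sum of groups $\h^r(\Gamma_g,M)$, with each $\Gamma_g$ arithmetic. A double coset $\bigsqcup I\sigma$ sends $F$ to $g\mapsto\sum_\sigma F(g\sigma^{-1})|\sigma$.

Let $\m$ be a maximal ideal, with finite residue field, of the spherical Hecke algebra over $\OO$ at the good primes $\ell\ne p$. The group $I$ acts on each $\A_\lambda/p^a$ through a finite quotient. So $\A_\lambda\otimes L/\OO$ is the union of its finite $I$-submodules $E$, and $\D_\lambda=\varprojlim E^\vee$, where $E^\vee=\Hom_\OO(E,L/\OO)$. Arithmetic groups have finite cohomology with finite coefficients, so
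\[
\h^r(I,\D_\lambda)=\varprojlim\h^r(I,E^\vee).
\]
We define its $\m$-part as the limit of the localisations at $\m$; it is a direct factor. The same applies to $L_\lambda$.

\subsection{The first non-vanishing degree}
\begin{thm}\label{general}
Suppose that $\h^j(K_p,\F)_\m=0$ for all $j<r$ and all open $K_p\subset I$. Then there are a module $\Pi$ as in Section 1 and isomorphisms
\[
\h^r(I,\D_\lambda)_\m\cong\Hom_I(\A_\lambda,\Pi),\qquad\h^r(I,L_\lambda)_\m\cong\Hom_I(P_\lambda,\Pi),
\]
compatible with specialisation and the Hecke operators at $p$. Consequently, if $\alpha_i\in\OO$ and $v_p(\alpha_i)<\kappa_i+1$ for all $i$, then specialisation is an isomorphism
\[
\h^r(I,\D_\lambda)_\m^{U_i=\alpha_i}\xrightarrow{\ \sim\ }\h^r(I,L_\lambda)_\m^{U_i=\alpha_i}\cap\big(\h^r(I,L_\lambda)_\m\big|T_{w_0}\big).
\]
The quotient of the full classical eigenspace by the right side is killed by $p^{\dim N}$ and by $\alpha_1\cdots\alpha_d$.
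\end{thm}
\begin{proof}
The identification is the standard one with completed cohomology. The group $G(\Q_p)$ acts by right translation on $\mathcal H=\varinjlim_{K_p}\h^r(K_p,L/\OO)_\m$. The module $\Pi=\Hom_\OO(L/\OO,\mathcal H)$ is torsion-free and complete.

Let $E$ be a finite $\OO[I]$-module on which an open normal subgroup $K_p$ acts trivially. By d\'evissage, $\h^j(K_p,E^\vee)_\m$ and $\h^j(K_p,L/\OO)_\m$ vanish for $j<r$. Writing $E$ as a sum of cyclic $\OO$-modules, we deduce that
\[
\h^r(K_p,E^\vee)_\m=\Hom_\OO\big(E,\h^r(K_p,L/\OO)_\m\big).
\]
By Hochschild--Serre, $\h^r(I,E^\vee)_\m$ is the module of $I$-invariants in this group. Shrinking $K_p$ gives $\h^r(I,E^\vee)_\m=\Hom_I(E,\mathcal H)$. The inverse limit over $E\subset\A_\lambda\otimes L/\OO$ is
\[
\h^r(I,\D_\lambda)_\m=\Hom_I(\A_\lambda\otimes L/\OO,\mathcal H)=\Hom_I(\A_\lambda,\Pi),
\]
and likewise for $L_\lambda$.

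These maps are induced by the evaluation $(F,f)\mapsto\big(g\mapsto F(g)(f)\big)$. This commutes with specialisation, and turns the action of a double coset into $\xi\mapsto\sum_\sigma\xi|\sigma$. The remaining assertions now follow from Theorem \ref{lifting}.
\end{proof}

\begin{rem}
The hypothesis is empty for $r=0$, which is the relevant degree when $\mathbf G(\mathbb R)$ is compact. No hypothesis is needed for the modular symbols $\Hom_{\mathbf G(\Q)^+}(\mathrm{St},\mathcal C(I,M))$ either, where $\mathrm{St}$ is the Steinberg module. There one takes for $\Pi$ the equivariant maps from $\mathrm{St}$ to the $\OO$-valued functions on $\mathbf G(\mathbf A_f)/K^p$.
\end{rem}

\subsection{Other degrees}
For a right $\OO[\Sigma]$-module $M$, form the Koszul complex of the commuting operators $U_i-\alpha_i$ on $\mathcal C(I,M)$, in degrees $0,\dots,d$. Let $\mathbb H^r_\alpha(M)$ be the hypercohomology of $\mathbf G(\Q)^+$ with coefficients in this complex. We call it the \emph{derived eigenspace}.

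\begin{prop}\label{alldegrees}
If $\alpha_i\in\OO$ and $v_p(\alpha_i)<\kappa_i+1$ for all $i$, then for every $r$ the kernel and cokernel of $\mathbb H^r_\alpha(\D_\lambda)\to\mathbb H^r_\alpha(L_\lambda)$ are killed by $\alpha_1\cdots\alpha_d$.
\end{prop}
\begin{proof}
The kernel $Y$ of $\D_\lambda\to L_\lambda$ has a $\Sigma$-stable filtration with graded pieces $Y_i=\Hom_\OO(\A^{(i)}/\A^{(i-1)},\OO)$. By \eqref{contract}, $U_i$ is divisible by $p^{\kappa_i+1}$ on the complete torsion-free module $\mathcal C(I,Y_i)$. So $U_i-\alpha_i$ is $\alpha_i$ times an automorphism of the Koszul complex. It is also null-homotopic, so $\alpha_i$ kills $\mathbb H^*_\alpha(Y_i)$. As $\mathcal C(I,-)$ is exact, $\alpha_1\cdots\alpha_d$ kills $\mathbb H^*_\alpha(Y)$, and the long exact sequence gives the result.
\end{proof}

\section{Integral control theorems for $\SL_3$}
Take $\mathbf G=\GL_3$, with $K^p$ and $\Gamma$ as in Notation \ref{intronot}. The condition on $K^p$ ensures that $\det K^p=(\widehat\Z^p)^\times$ and that $\pi_1,\pi_2\in K^p$. By strong approximation, $\h^r(I,M)=\h^r(\Gamma,M)$, and our $U_i$ is the operator $U_{p,i}$ of \cite{Wil18}. The condition is needed only for this comparison.

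\subsection{Vanishing in low degrees}
\begin{lem}\label{csp}
If $\m$ is non-trivial, then $\h^j(K_p,\F)_\m=0$ for $j=0,1$ and all open $K_p\subset I$.
\end{lem}
\begin{proof}
Let $S_\ell$ be the Hecke operator of an element of $\SL_3(\Q_\ell)$, with $\ell$ good. We show that it acts by its degree.

Each $\Gamma_g$ may be taken to be a congruence subgroup of $\SL_3(\Z)$ of level prime to $\ell$. Let $\widetilde\Gamma_g\subset\SL_3(\Z[1/\ell])$ be defined by the same congruences. By strong approximation, $S_\ell$ acts on $\h^j(\Gamma_g,\F)$ as the double coset of an element of $\widetilde\Gamma_g$. So it acts by its degree on classes restricted from $\widetilde\Gamma_g$.

For $j=0$ every class is such a restriction. For $j=1$, the congruence subgroup property \cite{BLS64} shows that a homomorphism $\Gamma_g\to\F$ extends continuously to the closure of $\Gamma_g$ in $\SL_3(\widehat\Z)$. The extension is trivial on the perfect group $\SL_3(\Z_\ell)$, and so it defines a homomorphism on $\widetilde\Gamma_g$.
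\end{proof}

\subsection{Two counterexamples}
\begin{prop}\label{example}
Let $p=7$ and $\lambda=0$, and let $\Gamma$ consist of the matrices in $\SL_3(\Z)$ that are upper-triangular modulo $7\cdot97$. For a suitable $L$, there are a non-trivial $\m$ and a non-zero cuspidal eigenclass in $\h^2(\Gamma,\OO)_\m$ with $v_p(\alpha_1)=v_p(\alpha_2)=2/3$.
\end{prop}
\begin{proof}
There is a newform $f$ of weight $2$ and level $\Gamma_0(97)$ (the orbit 97.2.a.a in \cite{LMFDB}) with
\[
a_2=1+\tau,\qquad a_7=-\tau^2-5\tau-7,\qquad\text{where }\tau^3+7\tau^2+14\tau+7=0.
\]
The cubic is Eisenstein at $7$, so $v_7(a_7)=v_7(\tau)=1/3$. Hence $X^2-a_7X+7$ has roots $a,b$ of valuations $1/3$ and $2/3$.

The form $f$ is special at $97$, so it is not CM. Its adjoint lift \cite{GJ78} is therefore cuspidal on $\GL_3$. The lift has trivial central character, is Steinberg at $97$ and unramified elsewhere, and contributes to $\h^2(\Gamma,\mathbb C)$ (see \cite[\S3.5]{Clo90}). Its Satake parameters at $7$ are $a/b,1,b/a$. So its Iwahori invariants contain an eigenvector with $\alpha_1=\alpha_2=7a/b=a^2$.

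The Hecke operator of $\mathrm{diag}(2^{-1},1,2)$ has degree $42\equiv0\pmod\varpi$. Its eigenvalue is $(a_2^2-2)^2-7\equiv1\pmod\varpi$. So the corresponding $\m$ is non-trivial.
\end{proof}

\begin{prop}\label{torsion}
Suppose that $3$ divides $k_1+k_2$, and that $\alpha_1,\alpha_2\in\varpi\OO$. Then $\rho_\lambda$ has infinite kernel on $\h^1(\Gamma,\D_\lambda)^{U_i=\alpha_i}$.
\end{prop}
\begin{proof}
The group $\Gamma$ contains a translation $y\mapsto y+c$ with $c\ne0$, and every polynomial over $L$ has the form $g(x,y+c,z)-g(x,y,z)$. So $\h^0(\Gamma,\D_\lambda)=0$, and the Bockstein map $\h^0(\Gamma,\D_\lambda/\varpi)\to\h^1(\Gamma,\D_\lambda)$ is injective. It commutes with $\rho_\lambda$ and the $U_i$.

Let $R=\A_\lambda/\varpi=\F[x,y,z]$, and let $R'$ be the $\Gamma$-stable subspace $\F[x]+\F[z]+P_\lambda/\varpi$. A $\Gamma$-invariant functional on $R/R'$ specialises to zero. It is also killed by $U_i-\alpha_i$, since $\pi_i*R\subset R'$ and $\alpha_i\in\varpi\OO$. It remains to find infinitely many such functionals.

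The image $H$ of $\Gamma$ in $B(\F_p)$ modulo scalars acts faithfully on $R$ by affine substitutions. As $3$ divides $k_1+k_2$, the weight $\lambda$ is trivial on the scalars in $\SL_3(\F_p)$, and the action $*$ is the twist of this action by a character of $H$. The map $\mathrm{Tr}(g)=\sum_{h\in H}h*g$ is linear over the ring of invariants $R^H$. It is non-zero, by the linear independence of automorphisms. Since $R^H$ has transcendence degree $3$, the space $\mathrm{Tr}(R)$ has cubic growth with respect to total degree in $x,y,z$, whereas $R'$ has linear growth. So $\mathrm{Tr}(R)/(\mathrm{Tr}(R)\cap R')$ has infinite dimension. Composing functionals on it with $\mathrm{Tr}$ gives what we need.
\end{proof}

\subsection{Summary of results}
\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{csp}, Theorem \ref{general} applies with $r=2$. As $\dim N=3$, this gives (i). It also identifies both sides with the spaces of Section 1, so that $\rho_\lambda$ is surjective exactly when $\|\Phi\|=\|\phi\|$ for every eigenclass $\phi$.

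Part (ii) now follows from Theorem \ref{gln}(i) and (ii), together with $b_p(\kappa)\ge\lceil\kappa/2\rceil$. Part (iii) follows from Theorem \ref{gln}(iii) and (iv), and Proposition \ref{example} supplies the cuspidal class.
\end{proof}

\begin{rem}
Cusp forms also contribute to degree $3$, where there is an integral statement for quotients. If $p\ge5$, then $\h^r(\Gamma,-)$ vanishes on $\OO[\Gamma]$-modules for $r>3$. Thus $\mathbb H^6_\alpha=0$ and
\[
\mathbb H^5_\alpha(M)=\h^3(\Gamma,M)/(U_1-\alpha_1,U_2-\alpha_2).
\]
By Proposition \ref{alldegrees}, throughout the range \eqref{small3}, specialisation on these quotients is surjective with kernel killed by $\alpha_1\alpha_2$.
\end{rem}

\end{document}
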